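\documentclass[aps,pra,reprint,longbibliography]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Optimal long-distance heat transfer between molecules through pulsed hybrid plasmonic-photonic nanoresonators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much heat light can carry between two molecules in separate
plasmonic nanoantennas for a given optical loss in the antennas. Within
linearized molecular optomechanics, we derive an upper limit that holds for all
passive photonic structures and all driving fields, and that can only be
exceeded by creating new quanta through Stokes scattering. We then show that two
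static hybrid resonators, joined by a waveguide and driven by hyperbolic-secant
pulses, reach this limit for well-separated time scales, up to corrections that
are exponentially small at low average power. The resulting heat current is
linear in the laser power, whereas it is at most quadratic for any drive of
constant intensity. The vibrational frequencies need not match, and the distance
enters only through the transmission of the waveguide.
\end{abstract}

\maketitle

\section{Introduction}

Heat flow at the level of single molecules is relevant to molecular electronics
and to quantum thermodynamics~\cite{Dubi2011}, and has recently been measured
between individual molecules in a crystal~\cite{Musavinezhad2026}. Light offers
a way to produce such a flow without material contact and to switch it at will.
In the hot spot of a plasmonic nanoantenna, Raman scattering couples a molecular
vibration optomechanically to the localized surface plasmon resonance
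(LSPR)~\cite{Roelli2016,Schmidt2016}, so that a driven LSPR can pass vibrational
energy from one molecule to another~\cite{Ashrafi2019}.

Ashrafi, Malekfar, Bahrampour, and Feist extended this mechanism to micrometer
distances by coupling two antennas to a common, continuously driven dielectric
cavity~\cite{Ashrafi2020}. Their simulations show substantial transfer, but only
between nearly resonant vibrations, within the extent of the cavity mode, and
together with considerable laser-induced heating. Cavity-mediated heat transport
was observed between two membranes~\cite{Yang2020}, and sideband-resolved Raman
scattering into a waveguide has since been designed and demonstrated with hybrid
resonators~\cite{Shlesinger2021,Shlesinger2023}. For mechanical resonators, it
is also known that two laser tones can bridge a frequency
mismatch~\cite{Weaver2017}, and that cascaded cavities can route thermal
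noise~\cite{Barzanjeh2018}. These works analyze particular devices. Since the
usable power in a nanoantenna is restricted by absorption in the metal, they
leave open a basic question: what is the largest heat current that \emph{any}
structure and \emph{any} drive can produce for a given antenna loss? Bounds exist
for related stationary problems, such as radiative heat
transfer~\cite{Molesky2020} and transduction with a constant
pump~\cite{Shi2024}, but they do not cover a pump whose time dependence is free.

In this article, we answer this question within linearized optomechanics. For
identical antennas with loss rate $\kappa$ and optomechanical coupling $g$, each
losing $\Phi$ laser photons per unit time, the rate of phonon transfer per unit
occupation of the hot bath is limited to
\begin{equation}\label{eq:intro}
  K_\mathrm{max} = \eta\,\frac{g^2}{4\kappa^2}\,\Phi ,
\end{equation}
where $\eta$ is the transmission of the optical link. The constant is optimal,
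and we give the resonators and pulses that attain it. They outperform every
scheme with constant laser intensity, including the geometry of
Ref.~\cite{Ashrafi2020}, by a factor that diverges at low power.

Several ingredients come from earlier work. The upper limit uses passivity and
singular values in the spirit of Ref.~\cite{Molesky2020}. The protocol uses the
emission and reabsorption of a time-symmetric wave packet, introduced by Cirac
\emph{et al.}~\cite{Cirac1997} and adapted to optomechanics in
Ref.~\cite{Stannigel2010}. Conversion efficiencies of the form
$\sigma/(1+\sigma)$ are familiar from optical memories~\cite{Gorshkov2007}, and
pulsed pumps are commonly used to reduce the heat load in
transducers~\cite{Sahu2022}. To our knowledge, the new results are the limit over
all drives and structures, and the exact solution that saturates it.

The paper is organized as follows: section II defines the model and the transfer
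rate. Section III gives the limit, compares it with continuous driving, and
presents the optimal setup. After a summary in section IV, the appendices supply
the derivations.

\section{Theoretical model and framework}

We consider a cold molecule ($j=1$) and a hot one ($j=2$). Each is described by a
harmonic vibration $b_j$ with frequency $\nu_j$, damped at rate $\gamma_j$ by a
bath with occupation $\bar n_j$. It sits in an antenna whose LSPR $a_j$ has
frequency $\omega_{p,j}$ and loses photons irretrievably at rate $\kappa_j$. With
$\hbar=1$, the Hamiltonian is
\begin{equation}\label{eq:H}
  H = H_\mathrm{ph} + H_\mathrm{d}
  + \sum_j \big[\nu_j b_j^\dagger b_j - g_j a_j^\dagger a_j (b_j+b_j^\dagger)\big].
\end{equation}
This is the model of Ref.~\cite{Ashrafi2020}, except that we leave the photonic
part $H_\mathrm{ph}$ and the coherent drive $H_\mathrm{d}$ arbitrary. The antennas
may be connected by any linear network without gain, containing any number of
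cavities and waveguides. The network may be lossy, nonreciprocal, and time
dependent. All optical noise inputs are in the vacuum state.

We linearize around the mean fields in the usual way~\cite{Aspelmeyer2014}, which
is appropriate for $g_j\ll\kappa_j,\nu_j$. From now on, $a_j$ and $b_j$ denote
fluctuations. If $\bar a_j(t)$ is the mean LSPR amplitude and
$G_j(t)=g_j\bar a_j(t)$, they obey
\begin{subequations}\label{eq:langevin}
\begin{align}
  \dot a_j &= -\big(i\omega_{p,j}+\tfrac{\kappa_j}{2}\big)a_j - f_j
  + iG_j(b_j+b_j^\dagger) + \text{noise},\\
  \dot b_j &= -\big(i\nu_j+\tfrac{\gamma_j}{2}\big)b_j
  + i(G_j^*a_j+G_ja_j^\dagger) + \sqrt{\gamma_j}\,b_{\mathrm{in},j}.
\end{align}
\end{subequations}
Both Stokes and anti-Stokes processes are retained. The term $f_j$ is a causal
linear functional of $a_1$ and $a_2$. It describes the network, as well as the
shift of the LSPR by the mean molecular displacement.

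We need only one property of the network. For classical antenna amplitudes
$\alpha_j$, let $P_j=2\re\int_0^t\alpha_j^*f_j\,\mathrm{d}t'$ be the net number of
photons that antenna $j$ has delivered to it. We say that the link has
transmission $\eta\le1$ if, at all times,
\begin{equation}\label{eq:passive}
  P_1+\eta P_2\ge0,\qquad \eta P_1+P_2\ge0 .
\end{equation}
Every passive network, including a common cavity, satisfies this with $\eta=1$.
Suppose instead that two passive local networks are joined by waveguides that
transmit at most a fraction $\eta$ of the power, and that side $j$ has launched
$X_j$ photons into them. Then $P_1\ge X_1-\eta X_2$ and $P_2\ge X_2-\eta X_1$,
which gives Eq.~\eqref{eq:passive}.

The cost of a drive is the time-averaged flux of laser photons lost in each
antenna, $\Phi_j=\kappa_j\overline{|\bar a_j|^2}$. It is convenient to express it
through
\begin{equation}\label{eq:Gamma}
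  r_j(t)=\frac{4|G_j(t)|^2}{\kappa_j},\qquad
  \Gamma_j=\overline{r_j}=\frac{4g_j^2}{\kappa_j^2}\,\Phi_j ,
\end{equation}
and the average cooperativities $C_j=\Gamma_j/\gamma_j$.

The heat current into the cold bath is $J_1=\nu_1\gamma_1(n_1-\bar n_1)$, with
$n_1=\langle b_1^\dagger b_1\rangle$. To separate transport from local heating or
cooling by the laser, we use the part that originates in the hot bath. Since
$n_1$ is linear in $\bar n_2$,
\begin{equation}\label{eq:K}
  \overline{J_1}=\nu_1K\bar n_2+\overline{J_1}\big|_{\bar n_2=0},\qquad
  K=\gamma_1\frac{\partial\overline{n_1}}{\partial\bar n_2}.
\end{equation}
The thermal conductance $\partial\overline{J_1}/\partial T_2$ is thus proportional
to the transfer rate $K$. Averages are taken over an interval $[0,t_f]$, starting
from a state that does not depend on $\bar n_2$. Our upper limits hold for every
$t_f$, and hence also in stationary or periodic steady states.

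Stokes scattering can amplify thermal fluctuations, so that the cold bath
receives quanta that the hot bath never supplied. We measure this by a rate $S$,
defined such that the hot bath stimulates the creation of $S\bar n_2$ pairs of
quanta per unit time (an explicit expression is given in
Appendix~\ref{app:limit}). The same processes create $S$ quanta per unit time at
zero temperature, so $S$ is at most the total rate of spontaneous Raman
production of photons and phonons. It vanishes in the anti-Stokes approximation,
in which the terms $b_j^\dagger$ and $a_j^\dagger$ in Eq.~\eqref{eq:langevin} are
dropped.

\section{Results and Discussion}

We start with the upper limit. For every network satisfying
Eq.~\eqref{eq:passive} and every drive, Appendix~\ref{app:limit} shows that
\begin{equation}\label{eq:bound}
  \sqrt{K}\le\sqrt{K_\mathrm{max}}+\sqrt{2S},
\end{equation}
where
\begin{align}\label{eq:Kmax}
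  K_\mathrm{max}&=\frac{\eta\,\Gamma_1\Gamma_2}{4\big(\sqrt{\Gamma_1}+\sqrt{\Gamma_2}\big)^2}\nonumber\\
  &=\eta\left(\frac{\kappa_1}{g_1\sqrt{\Phi_1}}+\frac{\kappa_2}{g_2\sqrt{\Phi_2}}\right)^{-2}.
\end{align}
Transport without amplification therefore obeys $K\le K_\mathrm{max}$. For
identical nodes, $K_\mathrm{max}=\eta\Gamma/16$, which is Eq.~\eqref{eq:intro}.
The limit does not depend on the frequencies, on the vibrational damping, or on
the quality factors of the dielectric structure. It also holds for any number of
molecules and vibrational modes per antenna, with $g_j^2$ replaced by the sum of
their squared couplings.

The origin of the limit is as follows. The drive opens a set of temporal channels
at each antenna. A channel of strength $\sigma$ converts between phonons and
photons with an efficiency of at most
\begin{equation}\label{eq:xi}
  \xi=\frac{\sigma}{1+\sigma},
\end{equation}
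and the strengths of all channels add up to $\Gamma_jt_f/4$. Heat must be
converted twice, so for identical nodes the yield per unit cost is
$\xi^2/\sigma$. This is largest when all channels in use have $\sigma=1$.

A weak continuous drive is far from this optimum, because it opens many channels
with $\sigma\lesssim C$. If the intensities $|G_j|^2$ are constant and
$C=\max_jC_j<1$, then for any network, and including all Stokes processes,
\begin{equation}\label{eq:cw}
  K\le\frac{\eta\,\Gamma_1\Gamma_2}{\sqrt{\gamma_1\gamma_2}\,(1-C)^2}
\end{equation}
(see Appendix~\ref{app:cw}). In the anti-Stokes approximation this improves to
$K\le\eta\Gamma_1\Gamma_2/(8\sqrt{\gamma_1\gamma_2})$. Continuous transfer is thus
at most quadratic in the laser power. For identical nodes, it falls short of
$K_\mathrm{max}$ by at least a factor $(1-C)^2/(16C)$, or $1/(2C)$ without Stokes
processes.

We next show how to reach $K_\mathrm{max}$. Each antenna is coupled to its own
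dielectric cavity, and a one-way waveguide leads from cavity 2 to cavity 1. The
structure is static, and we neglect the intrinsic loss of the cavities. We tune
the two cavity-like hybrid modes to a common frequency $\omega_-$ and drive node
$j$ at
\begin{equation}
  \omega_{l,j}=\omega_--\nu_j .
\end{equation}
The anti-Stokes lines of both molecules then coincide with $\omega_-$, whatever
the values of $\nu_1$ and $\nu_2$. The lasers supply or absorb the energy
difference.

If $\theta_j$ is the mixing angle between cavity and LSPR, the cavity-like mode
has coupling $G_j'=|G_j|\sin\theta_j$ and intrinsic loss
$\kappa_j'=\kappa_j\sin^2\theta_j$. Hybridization therefore narrows the line while
leaving $r_j=4G_j'^2/\kappa_j'$ unchanged. For resolved sidebands and pulses much
shorter than $1/\gamma_j$, the amplitudes of the vibration and of this mode obey,
at each node,
\begin{subequations}\label{eq:reduced}
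\begin{align}
  \dot\beta&=-G'\alpha,\\
  \dot\alpha&=G'\beta-\tfrac12(\kappa'+\kappa_e)\alpha+\sqrt{\kappa_e}\,\alpha_\mathrm{in},
\end{align}
\end{subequations}
where $\kappa_e$ is the coupling rate to the waveguide and
$\alpha_\mathrm{out}=\sqrt{\kappa_e}\,\alpha-\alpha_\mathrm{in}$. Node 1 receives
$\sqrt\eta$ times the output of node 2, and its pulses are delayed by the
propagation time. We choose
\begin{equation}\label{eq:design}
  G_j'=R\sech Rt,\quad
  \kappa_j'=\frac{2R}{\sigma_j},\quad
  \kappa_{e,j}=(1+\sigma_j)\kappa_j',
\end{equation}
with the same rate $R$ at both nodes. One such pulse costs
$\int r_j\,\mathrm{d}t=4\sigma_j$.

With this choice, Eq.~\eqref{eq:reduced} has two exact solutions, as can be
checked by substitution. Let $\varphi(t)=\sqrt{R/2}\,\sech Rt$, which is
normalized to one. The first solution describes emission:
\begin{equation}\label{eq:emit}
\begin{aligned}
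  \beta&=1-\tfrac{\xi}{2}(1+\tanh Rt), & \alpha&=\tfrac{\xi}{2}\sech Rt,\\
  \alpha_\mathrm{in}&=0, & \alpha_\mathrm{out}&=\sqrt\xi\,\varphi .
\end{aligned}
\end{equation}
The second describes absorption without reflection:
\begin{equation}\label{eq:absorb}
\begin{aligned}
  \beta&=-\tfrac{\sqrt\xi}{2}(1+\tanh Rt), & \alpha&=\tfrac{\sqrt\xi}{2}\sech Rt,\\
  \alpha_\mathrm{in}&=\varphi, & \alpha_\mathrm{out}&=0 .
\end{aligned}
\end{equation}
Both have precisely the maximal efficiency of Eq.~\eqref{eq:xi}, and the emitted
wave packet is the one that is absorbed, even if $\sigma_1\neq\sigma_2$. By
linearity, one pair of pulses acts on the vibrations as
\begin{equation}\label{eq:map}
\begin{aligned}
  \beta_2&\to(1-\xi_2)\beta_2,\\
  \beta_1&\to(1-\xi_1)\beta_1-\sqrt{\eta\xi_1\xi_2}\,\beta_2 .
\end{aligned}
\end{equation}

We now repeat the pulses with period $\tau$, so that $\Gamma_j=4\sigma_j/\tau$.
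With $q_j=e^{-\gamma_j\tau}$ and $\rho_j=(1-\xi_j)\sqrt{q_j}$, the periodic steady
state has
\begin{equation}\label{eq:Kpulse}
  K=\frac{\eta\xi_1\xi_2}{\tau}\,
  \frac{(1-q_1)(1-q_2)(1+\rho_1\rho_2)}{(1-\rho_1^2)(1-\rho_2^2)(1-\rho_1\rho_2)} .
\end{equation}
Appendix~\ref{app:hybrid} derives this expression and shows that the full
linearized model approaches it to any desired accuracy when
\begin{equation}\label{eq:hierarchy}
  \gamma_j\ll R\ll\nu_j,\Delta_j ,
\end{equation}
where $\Delta_j$ is the splitting between the hybrid modes of node $j$. In the
same limit, $S/K$ and the laser-induced heating per pulse tend to zero.

For given losses $\Gamma_1$ and $\Gamma_2$, we take
\begin{equation}
  \tau=\frac{4}{\sqrt{\Gamma_1\Gamma_2}},\qquad
  \sigma_1=\frac1{\sigma_2}=\sqrt{\frac{\Gamma_1}{\Gamma_2}} .
\end{equation}
Then $\eta\xi_1\xi_2/\tau=K_\mathrm{max}$, and Eq.~\eqref{eq:Kpulse} gives our main
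result,
\begin{equation}\label{eq:main}
  \prod_{j=1}^2\Big(1-e^{-4\gamma_j/\sqrt{\Gamma_1\Gamma_2}}\Big)
  \le\frac{K}{K_\mathrm{max}}\le1 .
\end{equation}
The pulse train is therefore optimal among all structures and drives with
negligible amplification, up to terms that are exponentially small in the inverse
cooperativity. For identical nodes, Eq.~\eqref{eq:Kpulse} exceeds
$0.98\,K_\mathrm{max}$ for all $C\le1$. The optimal recipe is then particularly
simple: the waveguide coupling is twice the intrinsic loss, and each pulse has
area $\int G'\mathrm{d}t=\pi$ and dissipates $(\kappa/g)^2$ photons in its antenna.

At high power, the baths become the bottleneck. In the anti-Stokes approximation,
every network and drive also obeys
\begin{equation}\label{eq:ceiling}
  K\le\tfrac12\eta\sqrt{\gamma_1\gamma_2}
\end{equation}
(see Appendix~\ref{app:cw}). For equal damping and $\eta=1$, this is the
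saturation value known for continuous driving~\cite{Yang2020}, so pulsing cannot
raise it. We have not determined the exact optimum in the crossover between the
two regimes, but the same setup remains close to it. For identical nodes,
$\sigma=4$ and $\gamma\tau=2$ give $C=8$ and $K>0.244\,\eta\gamma$. For a larger
power budget, the excess can be left unused. For a smaller one, the same pulses
can be spaced further apart, which only increases $K/\Gamma$ in
Eq.~\eqref{eq:Kpulse}. At \emph{every} power, we thus obtain at least $48\%$ of
$\eta\min(\Gamma/16,\gamma/2)$, the smaller of the two upper limits.

To illustrate the scales, we take $\kappa=55$~meV, $\nu=40$~meV, and
$\gamma=0.1$~meV from Ref.~\cite{Ashrafi2020}. Choosing $R=2$~meV and $\sigma=1$
gives pulses of about $0.6$~ps, with $\kappa'=4$~meV and $\kappa_e=8$~meV, and
$\gamma/R=R/\nu=0.05$. We have not evaluated the corrections at these finite
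ratios. For $g=1$~meV, each pulse dissipates about $3000$ photons. The pulses also
cool molecule 1 directly, so that the net current at low power is
$\overline{J_1}=\nu_1(\eta\bar n_2-3\bar n_1)/(4\tau)$. For baths at $300$~K and
$77$~K, $\bar n_2\approx0.27$ and $\bar n_1\approx0.0024$, and the second term is
small for a good link.

Two restrictions should be kept in mind. First, we have fixed the average loss
and not the peak intensity. The peak cooperativity of the optimal pulses,
$2\sigma R/\gamma$, is large. Second, our results concern the linearized model.
They make no statement about single-photon couplings $g\gtrsim\kappa$, such as the
value of $75$~meV used in the simulations of Ref.~\cite{Ashrafi2020}.

\section{Summary \& Conclusions}

We have found the optimal rate of optomechanical heat transfer between two
molecules in lossy plasmonic antennas at low average power. It is fixed by the
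ratios $g_j/\kappa_j$, the photon fluxes lost in the antennas, and the
transmission of the link, and no passive structure or driving field can improve
on it without amplification. Two static hybrid resonators connected by a
waveguide attain it under a train of hyperbolic-secant pulses. Compared with
continuous driving of a common cavity, this changes the power dependence from
quadratic to linear, removes the need for resonant vibrations, and frees the
distance from the size of a cavity mode, while Stokes heating vanishes for
resolved sidebands. The exact optimum at intermediate power and the extension to
strong single-photon coupling remain open.

\appendix

\section{Upper limit}\label{app:limit}

Since Eq.~\eqref{eq:langevin} is linear, the dependence of all populations on
$\bar n_2$ follows from the response to $b_{\mathrm{in},2}$. We replace this
operator by a function $u(t)$ supported in $[0,t_f]$, and set its adjoint, all
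other inputs, and all initial values to zero. The operators
$a_j,a_j^\dagger,b_j,b_j^\dagger$ then become independent amplitudes
$\alpha_j,\tilde\alpha_j,\beta_j,\tilde\beta_j$, each linear in $u$, with
\begin{subequations}\label{eq:amp}
\begin{align}
  \dot\alpha_j&=-\big(i\omega_{p,j}+\tfrac{\kappa_j}{2}\big)\alpha_j-f_j+iG_jx_j,\\
  \dot{\tilde\alpha}_j&=\big(i\omega_{p,j}-\tfrac{\kappa_j}{2}\big)\tilde\alpha_j-\tilde f_j-iG_j^*x_j,\\
  \dot\beta_j&=-\big(i\nu_j+\tfrac{\gamma_j}{2}\big)\beta_j+iy_j+\delta_{j2}\sqrt{\gamma_2}\,u,\\
  \dot{\tilde\beta}_j&=\big(i\nu_j-\tfrac{\gamma_j}{2}\big)\tilde\beta_j-iy_j .
\end{align}
\end{subequations}
Here $x_j=\beta_j+\tilde\beta_j$ and $y_j=G_j^*\alpha_j+G_j\tilde\alpha_j$. The
term $\tilde f_j$ is the complex conjugate of $f_j$ evaluated on
$\tilde\alpha^*$, so the corresponding photon numbers $\tilde P_j$ also satisfy
Eq.~\eqref{eq:passive}. With $\phi_j=\arg G_j$, we define
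$w_j=\sqrt{\kappa_j}e^{-i\phi_j}\alpha_j$ and
$\tilde w_j=\sqrt{\kappa_j}e^{i\phi_j}\tilde\alpha_j$, so that
\begin{equation}\label{eq:y}
  y_j=\tfrac12\sqrt{r_j}\,(w_j+\tilde w_j).
\end{equation}

We switch off the drive at $t_f$ and let the vibrations decay. The $L^2$ norms
$\|\cdot\|$ of vibrational amplitudes are taken over all times, and those of
optical amplitudes over $[0,t_f]$. Let $v=\sqrt{\gamma_1}\beta_1$ and
$\tilde v=\sqrt{\gamma_1}\tilde\beta_1$. They contribute to $\gamma_1n_1$ with
weights $\bar n_2$ and $\bar n_2+1$, respectively. For white noise, we therefore
have
\begin{equation}\label{eq:HS}
  Kt_f\le\sum_u\big(\|v\|^2+\|\tilde v\|^2\big),
\end{equation}
where $u$ runs over an orthonormal basis of $L^2[0,t_f]$. Equality holds if the
norms are restricted to $[0,t_f]$.

We first derive a balance of quanta. In the time derivative of
$|\alpha_j|^2+|\beta_j|^2-|\tilde\alpha_j|^2-|\tilde\beta_j|^2$, the
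optomechanical terms add up to $2\re[i(y_j^*x_j+x_j^*y_j)]=0$. Integration gives
\begin{equation}\label{eq:balance}
  D_j-\delta_{j2}\|u\|^2=\tilde D_j,
\end{equation}
with
\begin{subequations}
\begin{align}
  D_j&=|\alpha_j(t_f)|^2+P_j+\|w_j\|^2+\|\delta_{j2}u-\sqrt{\gamma_j}\beta_j\|^2,\\
  \tilde D_j&=|\tilde\alpha_j(t_f)|^2+\tilde P_j+\|\tilde w_j\|^2+\gamma_j\|\tilde\beta_j\|^2 .
\end{align}
\end{subequations}
The input $u$ thus produces $\|u\|^2+2\tilde D$ quanta in total, where
$\tilde D=\tilde D_1+\tilde D_2\ge0$. The pair creation rate of the main text is
\begin{equation}\label{eq:S}
  S=\frac1{t_f}\sum_u\tilde D .
\end{equation}

We add Eq.~\eqref{eq:balance} for $j=1$ to $\eta$ times the same equation for
$j=2$. On the left, we drop $P_1+\eta P_2\ge0$ and the final optical populations.
On the right, Eq.~\eqref{eq:passive} gives
$\tilde P_1+\eta\tilde P_2\le(1+\eta)(\tilde P_1+\tilde P_2)$. For any
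$\epsilon>0$, the functions $z_j=(w_j+\tilde w_j)/\sqrt{1+\epsilon}$ satisfy
$\|z_j\|^2\le\|w_j\|^2+\|\tilde w_j\|^2/\epsilon$. Combining these facts,
\begin{multline}\label{eq:key}
  \|v\|^2+\|z_1\|^2\le Y\\
  +\eta\big(\|u\|^2-\|u-\sqrt{\gamma_2}\beta_2\|^2-\|z_2\|^2\big),
\end{multline}
where $Y=(2+1/\epsilon)\tilde D-\|\tilde v\|^2$ is a nonnegative quadratic form in
$u$. The network no longer appears explicitly.

We next use the vibrational equations. Let $\chi_j$ be the causal integral
operator with kernel $e^{-(i\nu_j+\gamma_j/2)(t-s)}$, and define
\begin{equation}
  L_j=\tfrac i2\sqrt{(1+\epsilon)\gamma_j}\;\chi_j\sqrt{r_j},\qquad
  \Theta=1-\gamma_2\chi_2 .
\end{equation}
By Eq.~\eqref{eq:y}, $v=L_1z_1$ and $u-\sqrt{\gamma_2}\beta_2=\Theta u-L_2z_2$.
The operator $\Theta$ is unitary on the real line, since its Fourier symbol has
modulus one. Let $\sigma_{j1}\ge\sigma_{j2}\ge\dots$ be the eigenvalues of
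$L_j^\dagger L_j$, and $\xi_{jk}=\sigma_{jk}/(1+\sigma_{jk})$. Integrating the
squared kernel of $L_j$ gives the sum rule
\begin{equation}\label{eq:sumrule}
  \sum_k\sigma_{jk}=\frac{1+\epsilon}{4}\int r_j\,\mathrm{d}t=\frac{1+\epsilon}{4}\,\Gamma_jt_f .
\end{equation}

For the hot molecule, the minimum of $\|\Theta u-L_2z_2\|^2+\|z_2\|^2$ over $z_2$
is $\langle\Theta u,(1+L_2L_2^\dagger)^{-1}\Theta u\rangle$. The bracket in
Eq.~\eqref{eq:key} is therefore at most $\langle u,Eu\rangle$, where
\begin{equation}
  E=\Theta^\dagger L_2L_2^\dagger(1+L_2L_2^\dagger)^{-1}\Theta
\end{equation}
has the nonzero eigenvalues $\xi_{2k}$. For the cold molecule, we define the
linear map $Zu=(1+L_1^\dagger L_1)^{1/2}z_1$. The left side of Eq.~\eqref{eq:key}
is $\|Zu\|^2$, and
\begin{equation}
  \|v\|^2=\sum_k\xi_{1k}\,|\langle\psi_k,Zu\rangle|^2,
\end{equation}
where $\psi_k$ are the eigenfunctions of $L_1^\dagger L_1$.

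Equation~\eqref{eq:key} now reads $Z^\dagger Z\le\eta E+Y$ on $L^2[0,t_f]$. By Ky
Fan's principle~\cite{Bhatia1997}, the sum of the $m$ largest eigenvalues of a
positive compact operator is the maximum of its trace over $m$-dimensional
subspaces. Since $ZZ^\dagger$ and $Z^\dagger Z$ have the same nonzero eigenvalues,
\begin{equation}
  \sum_{k\le m}\|Z^\dagger\psi_k\|^2\le\eta\sum_{k\le m}\xi_{2k}+\Tr Y .
\end{equation}
We multiply by $\xi_{1,m}-\xi_{1,m+1}\ge0$ and sum over $m$. Using $\xi_{11}<1$,
we obtain $\sum_u\|v\|^2\le\eta\sum_k\xi_{1k}\xi_{2k}+\Tr Y$. With
Eqs.~\eqref{eq:HS} and \eqref{eq:S}, this becomes
\begin{equation}\label{eq:channels}
  Kt_f\le\eta\sum_k\xi_{1k}\xi_{2k}+(2+1/\epsilon)St_f .
\end{equation}

Finally, for $0\le p\le1$, H\"older's inequality for three factors gives
\begin{equation}
  \big[p^3\sigma_1+(1-p)^3\sigma_2\big]\Big(\frac1{\sigma_1}+1\Big)\Big(1+\frac1{\sigma_2}\Big)\ge1,
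\end{equation}
that is, $\xi_1\xi_2\le p^3\sigma_1+(1-p)^3\sigma_2$. We apply this to each term of
Eq.~\eqref{eq:channels} with $p=\sqrt{\Gamma_2}/(\sqrt{\Gamma_1}+\sqrt{\Gamma_2})$
and use the sum rule, which yields
\begin{equation}
  K\le(1+\epsilon)K_\mathrm{max}+(2+1/\epsilon)S .
\end{equation}
Minimizing over $\epsilon$ gives $K\le K_\mathrm{max}+2\sqrt{K_\mathrm{max}S}+2S$,
which implies Eq.~\eqref{eq:bound}.

In the anti-Stokes approximation, the amplitudes with a tilde are absent and the
same argument applies with $S=0$ and $\epsilon=0$. For several vibrations per
antenna, $u$ and $v$ acquire one component per mode. The operator $\Theta$ remains
unitary, and the only change is that $g_j^2$ in Eq.~\eqref{eq:sumrule} becomes a
sum over the modes.

\section{Constant intensity and saturation}\label{app:cw}

Dividing all amplitudes of node 1 by $\sqrt\eta$ preserves the form of
Eq.~\eqref{eq:amp}, divides $K$ by $\eta$, and turns the first condition in
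Eq.~\eqref{eq:passive} into $P_1+P_2\ge0$. It thus suffices to derive the bounds of
this appendix for $\eta=1$.

We first assume $r_j=\Gamma_j$ on $[0,t_f]$. For inputs supported in this
interval, the kernel of $\chi_j^\dagger\chi_j$ has modulus at most
$e^{-\gamma_j|s-s'|/2}/\gamma_j$, so that
\begin{equation}\label{eq:schatten}
  \Tr(\chi_j^\dagger\chi_j)^2\le2t_f/\gamma_j^3 .
\end{equation}
In the anti-Stokes approximation, this gives
$\sum_k\sigma_{jk}^2\le\Gamma_j^2t_f/(8\gamma_j)$. Using $\xi_{jk}\le\sigma_{jk}$
and the Cauchy--Schwarz inequality in Eq.~\eqref{eq:channels}, we find
$K\le\Gamma_1\Gamma_2/(8\sqrt{\gamma_1\gamma_2})$.

To include Stokes processes, we take all norms on $[0,t_f]$ and collect both nodes
into two-component vectors, with $s_j=\sqrt{\Gamma_j}\,x_j$ and $z=w+\tilde w$. The
optical equations and passivity imply $\|w\|^2\le\re\langle w,is\rangle$ and
$\|\tilde w\|^2\le\re\langle\tilde w,-is\rangle$. Equivalently, both
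$\|w-is/2\|$ and $\|\tilde w+is/2\|$ are at most $\|s\|/2$. Hence $z=Os$ for a
linear operator with $\|O\|\le1$. The vibrational equations give
\begin{equation}
  s_j=B_jz_j+\delta_{j2}\sqrt{\gamma_2\Gamma_2}\,\chi_2u,\qquad
  B_j=\tfrac i2\Gamma_j(\chi_j-\tilde\chi_j),
\end{equation}
where $\tilde\chi_j$ is $\chi_j$ with $\nu_j\to-\nu_j$. Both $1-\gamma_j\chi_j$ and
$1-\gamma_j\tilde\chi_j$ are contractions, so $\|B_j\|\le C_j$. For $C<1$, solving
for $z$ gives
\begin{equation}
  v=\tfrac i2\sqrt{\gamma_1\gamma_2\Gamma_1\Gamma_2}\;\chi_1W\chi_2u ,
\end{equation}
where $W$ is a block of $(1-OB)^{-1}O$ and has norm at most $1/(1-C)$. H\"older's
inequality for Schatten norms~\cite{Bhatia1997},
$\|\chi_1W\chi_2\|_2\le\|\chi_1\|_4\|W\|\|\chi_2\|_4$, and Eq.~\eqref{eq:schatten}
then give
\begin{equation}
  \sum_u\|v\|^2\le\frac{\Gamma_1\Gamma_2\,t_f}{2\sqrt{\gamma_1\gamma_2}\,(1-C)^2}.
\end{equation}
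The same bound holds for $\tilde v$, and the sum of the two is Eq.~\eqref{eq:cw}.

We now derive Eq.~\eqref{eq:ceiling} for an arbitrary drive in the anti-Stokes
approximation. Write $\beta_j(t)=\int_0^th_j(t,s)u(s)\,\mathrm{d}s$ and
$m_j=\int_0^t|h_j|^2\mathrm{d}s$, so that $K=\gamma_1\overline{m_1}$. The quantity
\begin{equation}
  Q_t[u]=\sum_j\big(|\alpha_j(t)|^2+|\beta_j(t)|^2+P_j(t)\big)
\end{equation}
is a nonnegative quadratic form in $u$, with kernel $Q_t(s,s')$. For $s,s'<t$, the
balance of quanta states that $-\partial_tQ_t$ is the kernel of
$\sum_j(\gamma_j|\beta_j(t)|^2+\kappa_j|\alpha_j(t)|^2)$. An impulse at time $t$
only sets $\beta_2=\sqrt{\gamma_2}$, so on the boundary
$Q_t(s,t)=\sqrt{\gamma_2}\,h_2(t,s)^*$. Moreover, $Q_t[u]\ge|\beta_j(t)|^2$ implies
$Q_t[h_j^*]\ge m_j^2$. Therefore,
\begin{align}
  \frac12\frac{\mathrm{d}}{\mathrm{d}t}\Tr Q_t^2
  &\le\gamma_2m_2-\gamma_2m_2^2-\gamma_1m_1^2\nonumber\\
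  &\le\gamma_2/4-\gamma_1m_1^2 .
\end{align}
Since $\Tr Q_t^2$ starts at zero and is nonnegative, averaging over time gives
$\gamma_1\overline{m_1}^{\,2}\le\gamma_2/4$, which is Eq.~\eqref{eq:ceiling}.

\section{Hybrid modes and pulse train}\label{app:hybrid}

At each node, a cavity mode $c$ with frequency $\omega_c<\omega_p$ is coupled to
the LSPR with strength $g_{cp}$ and to the waveguide at rate $\kappa_w$. With a
suitable phase convention, the hybrid modes $a_\pm$ are defined by
\begin{subequations}
\begin{align}
  a&=\sin\theta\,a_-+\cos\theta\,a_+,\\
  c&=\cos\theta\,a_--\sin\theta\,a_+,
\end{align}
\end{subequations}
where $\tan2\theta=2g_{cp}/(\omega_p-\omega_c)$. Their splitting is
$\Delta=[(\omega_p-\omega_c)^2+4g_{cp}^2]^{1/2}$. The cavity-like mode $a_-$ has
intrinsic loss $\kappa'=\kappa\sin^2\theta$ and waveguide coupling
$\kappa_e=\kappa_w\cos^2\theta$. Equation~\eqref{eq:design} can thus be met
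whenever $2R/\sigma<\kappa/2$.

We multiply each pulse by a smooth cutoff that equals one for $|t|\le t_0-1/R$ and
vanishes for $|t|\ge t_0$. This only lowers the losses. We then set
$G_j=-i(G_j'/\sin\theta_j)e^{-i\omega_{l,j}t}$. This mean field can be produced by
driving the cavities alone: given $\bar a_j$, the mean-field equations determine
in turn the molecular displacement, the cavity amplitude, and the required laser
amplitude. At node 1, the latter includes a term that cancels the pump light
arriving from node 2. The propagation delay is removed by shifting the time origin
of node 1.

In the frame rotating at the frequencies of the hybrid modes and vibrations, the
linearized equations for all amplitudes and their adjoints have the generator
\begin{equation}
  A(t)=A_0(t)+\sum_kA_k(t)e^{i\omega_kt}+O(1/\Omega),
\end{equation}
where $\Omega=\min_j(\nu_j,\Delta_j)$. The part $A_0$ contains
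Eq.~\eqref{eq:reduced} with vibrational damping, its adjoint, and a decoupled
damped block for the modes $a_+$. The oscillating terms have
$|\omega_k|\in\{2\nu_j,\Delta_j,\Delta_j+2\nu_j\}$, and the $A_k$ are smooth. The
last term is the LSPR shift caused by the mean displacement, which follows the
smooth pulse and is of order $|G_j|^2/\nu_j$.

We increase $\Omega$ with the mixing angles, damping rates, and pulse envelopes
fixed. The propagators $U$ of $A$ and $U_0$ of $A_0$ satisfy
\begin{equation}
  U(t,t')-U_0(t,t')=\int_{t'}^tU_0(t,s)\,[A-A_0]\,U(s,t')\,\mathrm{d}s .
\end{equation}
Both have bounded derivatives over one period, uniformly in $\Omega$. Integrating
each oscillating term by parts shows that $U-U_0=O(1/\Omega)$ there. Over each
period, $U_0$ is a strict contraction because all modes are damped, so the same
holds for $U$ at large $\Omega$. The steady-state response therefore converges to
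that of $A_0$. The blocks of $U$ that mix creation and annihilation operators
vanish for $U_0$ and are thus $O(1/\Omega)$. It follows that $S$ and the
spontaneous heating are $O(1/\Omega^2)$.

We next let $\gamma_j/R\to0$ at fixed $\sigma_j$ and $\gamma_j\tau$. Since the
reduced dynamics is contractive, the same integral identity shows that damping and
truncation change the map of Eq.~\eqref{eq:map} by $O(\gamma t_0+e^{-Rt_0})$, with
$\gamma=\max_j\gamma_j$. The number of phonons exchanged with the baths during a
pulse is $O(\gamma t_0)$, and the optical amplitudes decay between pulses. For
$t_0=R^{-1}\ln(R/\gamma)$, all these errors vanish in the limit. The pulses can
then be treated as instantaneous.

Between pulses, the amplitude $\beta_j$ is multiplied by $\sqrt{q_j}$, and the hot
bath adds to $\beta_2$ an independent increment $\zeta_n$ with variance $1-q_2$ per
unit $\bar n_2$. Just before pulse $n$, we thus have
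$\beta_2=\sum_{k\ge0}\rho_2^k\zeta_{n-k}$. Just after it, Eq.~\eqref{eq:map} gives
\begin{equation}
  \beta_1=-\sqrt{\eta\xi_1\xi_2}\sum_{m\ge0}d_m\zeta_{n-m},\quad
  d_m=\sum_{k=0}^m\rho_1^k\rho_2^{m-k}.
\end{equation}
Summing the geometric series, we find
\begin{equation}
  \sum_{m\ge0}d_m^2=\frac{1+\rho_1\rho_2}{(1-\rho_1^2)(1-\rho_2^2)(1-\rho_1\rho_2)} .
\end{equation}
A fraction $1-q_1$ of the population $\langle|\beta_1|^2\rangle$ enters the cold
bath before the next pulse. Dividing by $\tau$ gives Eq.~\eqref{eq:Kpulse}.

For identical nodes, this expression is $\eta\xi^2/\tau$ times
$(1-q)^2(1+\lambda q)/(1-\lambda q)^3$, with $\lambda=(1-\xi)^2$. For $\sigma\ge1$,
we have $\lambda\le1/4$, and the logarithmic derivative of this factor with respect
to $q$ is negative. At fixed $\sigma$, the ratio $K/\Gamma$ therefore increases
with $\tau$. The two numerical statements in the main text follow by evaluating it
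at $(\sigma,\gamma\tau)=(1,4)$ and $(4,2)$.

\end{document}
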